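\documentclass[11pt]{amsart}

\usepackage{amssymb,tikz,times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Num}{Num}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\tikzset{nodal/.style={circle,fill=black,inner sep=0pt,minimum width=4.5pt}}

\begin{document}

\title{On extra-special Enriques surfaces and the roots of \(E_8\)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28 (14C20, 17B22)}
\keywords{Enriques surface, half-fiber, isotropic sequence, root system}

\begin{abstract}
We give an elementary proof, based on a parity argument in the root system \(E_8\), of the theorem of Martin, Mezzedimi and Veniani that an Enriques surface with a non-extendable \(2\)-sequence is extra-special.
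\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be an Enriques surface over an algebraically closed field. No assumption is made on the characteristic~\(p\).

A divisor \(F\) on \(X\) is a \emph{half-fiber} if some genus one fibration has \(2F\) among its fibers. Half-fibers \(F_1,\dots,F_c\) form a \emph{\(c\)-sequence} if \(F_i.F_j=1\) whenever \(i\neq j\). Such sequences give rise to the classical projective models of \(X\), so one would like to know when a further half-fiber can be added to a given one. For \(c\leq 2\), this can fail only on the following surfaces.

\begin{definition}\label{def:extra-special}
The surface \(X\) is \emph{extra-special} if its \((-2)\)-curves, taken all together, have one of the three dual graphs below. The name of the graph is the \emph{type} of \(X\). (The label \(B\) will be used in Section~\ref{sec:configurations}.)
\[
\begin{tikzpicture}[scale=0.8]
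\begin{scope}
  \node at (-5,0) {type \(\tilde E_8\)};
  \foreach \x in {-2,...,6} \node[nodal] at (\x,0) {};
  \node[nodal] at (0,1) {};
  \draw (-2,0)--(6,0) (0,0)--(0,1);
  \node at (6,0.45) {\(B\)};
\end{scope}
\begin{scope}[yshift=-2cm]
  \node at (-5,0) {type \(\tilde D_8\)};
  \foreach \x in {-2,...,5} \node[nodal] at (\x,0) {};
  \node[nodal] at (0,1) {};
  \node[nodal] at (4,1) {};
  \draw (-2,0)--(5,0) (0,0)--(0,1) (4,0)--(4,1);
  \node at (-2,0.45) {\(B\)};
\end{scope}
\begin{scope}[yshift=-4cm]
  \node at (-5,0) {type \(\tilde E_7\)};
  \draw (-3,0)--(5,0) (0,0)--(0,1);
  \draw[double,double distance=2pt] (5,0)--(6,0);
  \foreach \x in {-3,...,6} \node[nodal] at (\x,0) {};
  \node[nodal] at (0,1) {};
  \node at (4,0.45) {\(B\)};
\end{scope}
\end{tikzpicture}
\]
\end{definition}

The case \(c=1\) was settled by Cossec and Dolgachev.

\begin{theorem}[{\cite[Theorem~3.4.1]{CD}}]\label{thm:one}
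Every \(1\)-sequence on \(X\) extends to a \(2\)-sequence, unless \(X\) is extra-special of type~\(\tilde E_8\).
\end{theorem}

The case \(c=2\) is due to Martin, Mezzedimi and Veniani. Our purpose is to give a simpler proof of their theorem. It follows from Theorem~\ref{thm:graphs} together with Proposition~\ref{prop:complete}.

\begin{theorem}[{\cite[Theorem~1.3]{MMV}}]\label{thm:main}
Every \(2\)-sequence on \(X\) extends to a \(3\)-sequence, unless \(X\) is extra-special.
\end{theorem}

\begin{remark}
Two weaker statements were known earlier. Cossec \cite[Theorem~3.5]{Cossec} extended \(1\)-sequences to \(3\)-sequences for \(p\neq2\), and Cossec and Dolgachev \cite[Theorem~3.5.1]{CD} found, by a long case analysis, some \(3\)-sequence on every surface that is not extra-special.

The shortest previous proof of Theorem~\ref{thm:main} that we know of is the one in \cite{MMV}. From a non-extendable \(2\)-sequence \((F_1,F_2)\), it first produces a special genus one fibration with a fiber of type~\(\mathrm{II}^*\), using the pencil \(|F_1+F_2|\) and Cossec's theorem on degenerate \(10\)-sequences. It then shows that the surfaces with such a fibration fall into five types, with the help of results of Vinberg \cite{Vinberg}, Namikawa \cite{Namikawa} and Martin \cite{Martin}. Two of these types are finally discarded by means of the lists of their genus one fibrations in \cite{DK}.

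The proof below needs none of these ingredients. The candidates for a third half-fiber are the classes \(F_1+F_2-r\), where \(r\) is a root of \(\langle F_1,F_2\rangle^\perp\cong E_8\). If none of them is nef, the pigeonhole principle shows that the root system of the \((-2)\)-curves in this lattice is cut out by a linear form modulo~\(2\). It is therefore of type \(E_8\), \(D_8\) or \(E_7+A_1\) (Theorem~\ref{thm:roots}), and each type leads directly to an extra-special graph. The only geometry involved is recalled in \S\ref{sec:fibrations}, and the characteristic plays no role. Theorem~\ref{thm:one} is not used, and it follows by the same method (Remark~\ref{rmk:one}).
\end{remark}

Several ideas come from earlier work. The class \(F_1+F_2-r\) is used in \cite[Proposition~3.1]{MMV} when \(r\) is a \((-2)\)-curve, and highest roots of the form \(F_1+F_2-F_3\) are studied in \cite[\S3]{MMV2}. Lemma~\ref{lem:even} is a case of the theorem of Borel and de Siebenthal \cite{BdS}. Proposition~\ref{prop:complete} is known as a consequence of Vinberg's criterion (see the proof of \cite[Theorem~4.2]{MMV}), and our direct argument is in the spirit of that criterion.

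All three types of extra-special surfaces occur in characteristic~\(2\), see \cite{Salomonsson} and \cite[\S\S10--12]{KKM}. Each of them carries a half-fiber of type \(\mathrm{II}^*\), \(\mathrm{I}_4^*\) or \(\mathrm{III}^*\) that meets \(B\). If \(p\neq 2\) or \(X\) is ordinary, however, every singular half-fiber is of type \(\mathrm{I}_n\) \cite[Theorem~4.10.3]{CDL}. One thus recovers the following consequence.

\begin{corollary}[{\cite[Corollary~1.6]{MMV}}]
Suppose that \(p\neq2\), or that \(p=2\) and \(X\) is ordinary. Then all \(1\)-sequences and all \(2\)-sequences on \(X\) extend to \(3\)-sequences.
\end{corollary}

\section{Preliminaries}

We state what we need about Enriques surfaces in \S\ref{sec:fibrations}, and what we need about root systems in \S\ref{sec:roots}.

\subsection{Genus one fibrations}\label{sec:fibrations}

The canonical class of \(X\) is numerically trivial, \(\chi(\mathcal O_X)=1\), and the lattice \(\Num(X)\) is even and unimodular of signature \((1,9)\) \cite[Chapter~1]{CDL}. We denote a divisor and its numerical class by the same letter, and equalities are understood in \(\Num(X)\otimes\QQ\).

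By Riemann--Roch, a class \(D\) with \(D^2\geq0\) is effective as soon as \(D.F>0\) for some nef class~\(F\). If an effective divisor \(D\) is not nef, then it has a component \(R\) with \(D.R<0\), and \(R\) is a \((-2)\)-curve by adjunction.

\begin{lemma}[{\cite[Corollary~2.2.9]{CDL}}]\label{lem:half-fiber}
The half-fibers on \(X\) are exactly the effective divisors whose class is nef, isotropic and primitive.
\end{lemma}

On a configuration of \((-2)\)-curves forming an extended Dynkin diagram, the intersection form is negative semidefinite. Its kernel is generated by a divisor with positive coprime coefficients, which we call the \emph{null divisor}. The vertices with coefficient \(1\) are called \emph{simple}, and the symmetries of the diagram permute them transitively. The following is part of the Kodaira--N\'eron classification of fibers.

\begin{lemma}[{see \cite[\S2.2]{CDL}}]\label{lem:Kodaira}
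The components of a reducible fiber of a genus one fibration on \(X\) are \((-2)\)-curves forming an extended Dynkin diagram, and the fiber is a positive integral multiple of the null divisor.
\end{lemma}

\subsection{Root systems}\label{sec:roots}

Our reference is \cite[Chapter~III]{Humphreys}. Let \(L\) be the positive definite lattice \(E_8\), with product \((x,y)\). A \emph{root} is a vector \(r\in L\) with \((r,r)=2\). The product of two non-proportional roots is \(0\) or \(\pm1\).

Let \(\Delta\) be a linearly independent, possibly empty, set of roots with pairwise non-positive products. Its graph is a disjoint union of Dynkin diagrams, and \(\Delta\) is a basis of the root system formed by all roots in \(\ZZ\Delta\). Let \(W\) be its Weyl group. We call \(x\in L\) \emph{dominant} if \((x,\delta)\geq0\) for all \(\delta\in\Delta\). The highest root \(\theta\) of a connected component of \(\Delta\) is dominant, and it is a combination of all elements of that component with positive coefficients. Adjoining \(-\theta\) to the component gives its extended Dynkin diagram.

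\begin{lemma}\label{lem:dominant}
The \(W\)-orbit of \(x\in L\) contains a unique dominant vector \(x^+\). For all \(x,y\in L\), we have \(x^+-x\in\ZZ\Delta\) and \((x^+,y^+)\geq(x,y)\).
\end{lemma}

\begin{proof}
Apply \cite[\S13.2, Lemma~A]{Humphreys} to the projection of \(x\) onto the span of \(\Delta\). It says that \(x^+\) exists and is unique, and that \(x^+-x\) is a non-negative integral combination of \(\Delta\). For the inequality, move \(x\) and \(y\) by the same element of \(W\) so that \(x=x^+\). Then \((x^+,y^+-y)\geq0\).
\end{proof}

\begin{lemma}[{cf.\ \cite{BdS}}]\label{lem:even}
For every \(v\in L\), the roots \(r\) with \((v,r)\) even form a root system of type \(E_8\), \(D_8\) or \(E_7+A_1\).
\end{lemma}

\begin{proof}
We may assume that \(v\) is non-zero and is a shortest vector of \(v+2L\). Comparing \(v\) with \(v-2r\) gives \((v,r)\leq2\) for every root \(r\). Choose simple roots \(\alpha_1,\dots,\alpha_8\) of \(L\) with \((v,\alpha_j)\geq0\) for all \(j\). In the usual numbering, the highest root \(\theta\) has coefficients \(2,3,4,6,5,4,3,2\). Since \((v,\theta)\leq2\), there is an \(i\in\{1,8\}\) such that \((v,\alpha_i)=1\) and \((v,\alpha_j)=0\) for \(j\neq i\). Hence \(-\theta\) and the \(\alpha_j\) with \(j\neq i\) are a basis of the sublattice on which \((v,\cdot)\) is even. Their diagram is \(D_8\) for \(i=1\), and \(E_7+A_1\) for \(i=8\).
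\end{proof}

\section{Non-extendable \texorpdfstring{\(2\)}{2}-sequences}\label{sec:sequences}

Fix a \(2\)-sequence \((F_1,F_2)\) that does not extend to a \(3\)-sequence. In this section we determine the \((-2)\)-curves orthogonal to it.

Since \(\langle F_1,F_2\rangle\) is unimodular, we have \(\Num(X)=\langle F_1,F_2\rangle\oplus L\), where \(L\) is the orthogonal complement. With the product
\[
(x,y)=-x.y,
\]
the lattice \(L\) is even, unimodular and positive definite of rank \(8\), hence isometric to \(E_8\). Let \(\Delta\) be the set of \((-2)\)-curves whose class lies in \(L\). These are roots with pairwise non-positive products. They have positive degree with respect to an ample divisor, so they lie in an open half-space and are therefore linearly independent. Thus \S\ref{sec:roots} applies to~\(\Delta\).

\begin{proposition}\label{prop:curves}
Let \(r\) and \(s\) be distinct dominant roots.
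\begin{enumerate}
\item At least one of \(F_1-r\) and \(F_2-r\) is the class of a \((-2)\)-curve.
\item If, for some \(i\), both \(F_i-r\) and \(F_i-s\) are classes of \((-2)\)-curves, then \((r,s)\leq0\).
\end{enumerate}
Claim \textup{(1)} holds also if \(r\) is the only dominant root.
\end{proposition}

\begin{proof}
Let \(r\) be any dominant root. The class \(D=F_1+F_2-r\) satisfies \(D^2=0\) and \(D.F_1=D.F_2=1\), so it is primitive and is represented by an effective divisor. It is not nef, since otherwise \((F_1,F_2,D)\) would be a \(3\)-sequence by Lemma~\ref{lem:half-fiber}. Let \(R\) be a \((-2)\)-curve in \(D\) with \(D.R<0\), and write
\[
R=aF_1+bF_2-v,\qquad v\in L.
\]
As the \(F_i\) are nef, we have \(0\leq R.F_i\leq D.F_i=1\), that is, \(a,b\in\{0,1\}\). The conditions \(R^2=-2\) and \(D.R<0\) read
\begin{equation}\label{eq:R}
(v,v)=2ab+2,\qquad (r,v)\geq a+b+1.
\end{equation}
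If \(a=b=0\), then \(R=-v\in\Delta\) and \((r,R)<0\), although \(r\) is dominant. If \(a=b=1\), then \((r,v)^2\geq9>8=(r,r)(v,v)\), contradicting the Cauchy--Schwarz inequality. So \(a+b=1\). Then \(v\) is a root with \((r,v)\geq2\), which means that \(v=r\). This proves~(1).

In (2), the two curves are distinct, so \(0\leq(F_i-r).(F_i-s)=-(r,s)\).
\end{proof}

\begin{corollary}\label{cor:pigeonhole}
Among any three dominant roots with pairwise positive products, two are equal.
\end{corollary}

\begin{proof}
For two of them, say \(r\) and \(s\), Proposition~\ref{prop:curves}(1) gives \((-2)\)-curves \(F_i-r\) and \(F_i-s\) with the same index \(i\). Then \(r=s\) by Proposition~\ref{prop:curves}(2).
\end{proof}

This property alone leaves only three possibilities for \(\Delta\).

\begin{theorem}\label{thm:roots}
The diagram of \(\Delta\) is \(E_8\), \(D_8\) or \(E_7+A_1\).
\end{theorem}

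\begin{proof}
Let \(\alpha,\beta,\gamma\in L\) be roots with \(\alpha+\beta+\gamma=0\), so that their pairwise products are \(-1\). We claim that at least one of them lies in \(\ZZ\Delta\).

Since the root system \(E_8\) is irreducible, some root \(r\) is neither contained in nor orthogonal to the plane spanned by \(\alpha,\beta,\gamma\). Its products with these three roots lie in \(\{0,\pm1\}\), have sum zero, and are not all zero. After relabeling, \((r,\alpha)=1\) and \((r,\beta)=-1\). Then
\[
r,\qquad r-\alpha,\qquad r+\beta
\]
are roots with pairwise products \(1\). By Lemma~\ref{lem:dominant}, the dominant roots in their \(W\)-orbits have pairwise positive products, so two of these coincide by Corollary~\ref{cor:pigeonhole}. Hence two of the displayed roots are congruent modulo \(\ZZ\Delta\). Their difference is \(\pm\alpha\), \(\pm\beta\) or \(\pm\gamma\), and the claim follows.

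If two of \(\alpha,\beta,\gamma\) lie in \(\ZZ\Delta\), so does the third. Thus an even number of them lie outside \(\ZZ\Delta\). Define \(\varepsilon(r)\in\ZZ/2\ZZ\) to be \(0\) for the roots \(r\in\ZZ\Delta\), and \(1\) for the other roots. Then \(\varepsilon(-r)=\varepsilon(r)\), and we have shown that
\[
\varepsilon(\alpha+\beta)=\varepsilon(\alpha)+\varepsilon(\beta)
\quad\text{whenever \(\alpha\), \(\beta\) and \(\alpha+\beta\) are roots.}
\]
Choose simple roots of \(L\). As \(L\) is unimodular, there is a \(v\in L\) such that \(\varepsilon(r)\equiv(v,r)\pmod 2\) for each simple root \(r\). Every other positive root is the sum of a positive root and a simple root, so the congruence holds for all roots by induction on the height. The roots in \(\ZZ\Delta\) are therefore those with \((v,r)\) even, and Lemma~\ref{lem:even} applies.
\end{proof}

\section{Extra-special configurations of \texorpdfstring{\((-2)\)}{(-2)}-curves}\label{sec:configurations}

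To deduce Theorem~\ref{thm:main}, we complete \(\Delta\) to one of the graphs of Definition~\ref{def:extra-special}, and then show that \(X\) has no further \((-2)\)-curves.

\begin{theorem}\label{thm:graphs}
If some \(2\)-sequence on \(X\) does not extend to a \(3\)-sequence, then \(X\) contains \((-2)\)-curves forming the graph of type \(\tilde D_8\) or \(\tilde E_7\) of Definition~\ref{def:extra-special}.
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{sec:sequences} and apply Theorem~\ref{thm:roots}.

Suppose that \(\Delta\) is of type \(E_8\), with highest root \(\theta\). By Proposition~\ref{prop:curves}(1), after exchanging \(F_1\) and \(F_2\) if necessary, \(C=F_1-\theta\) is a \((-2)\)-curve. Since \(C.\delta=(\theta,\delta)\) for \(\delta\in\Delta\), it completes \(\Delta\) to the extended Dynkin diagram. Being connected and orthogonal to \(F_2\), the configuration \(\Delta\) also lies in a fiber of \(|2F_2|\). The only extended Dynkin diagram containing \(E_8\) is \(\tilde E_8\). By Lemma~\ref{lem:Kodaira}, this fiber thus has one more component \(C'\), and \(2F_2=m(C'+\theta)\) with \(m\geq1\). From \(C.F_2=1\) we get \(C\neq C'\) and
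\[
2=m(C.C'+C.\theta)=m(C.C'+2).
\]
So \(C\) and \(C'\) are disjoint. Both are attached to the end of the long arm of \(\Delta\), and we obtain the graph of type~\(\tilde D_8\).

Suppose now that \(\Delta\) is of type \(D_8\) or \(E_7+A_1\). Denote its connected components by \(\Delta_j\) and their highest roots by \(\theta_j\). Take a root \(\omega\notin\ZZ\Delta\), which we may assume to be dominant by Lemma~\ref{lem:dominant}. No \(\Delta_j\) is orthogonal to \(\omega\). For \(D_8\), this is clear from the rank. For \(E_7+A_1\), the root \(\omega\) and the other component would otherwise generate an integral overlattice of \(E_7\) or \(A_1\) of finite index greater than \(1\), which is impossible because these lattices have determinant~\(2\). As \(\omega\) is dominant, it follows that \((\omega,\theta_j)>0\) for all~\(j\).

By Proposition~\ref{prop:curves}(1), we may assume that \(B=F_2-\omega\) is a \((-2)\)-curve. Then \(F_2-\theta_j\) is not a \((-2)\)-curve by~(2), so \(C_j=F_1-\theta_j\) is one by~(1). As before, \(\Delta_j\cup\{C_j\}\) is the extended Dynkin diagram of \(\Delta_j\), and its null divisor is \(C_j+\theta_j=F_1\). If there are two such diagrams, they are orthogonal to each other. Since \(B.F_1=1\), the curve \(B\) belongs to none of them, and it is joined to each by a single edge, which ends at a simple vertex. This is the graph of type \(\tilde D_8\) if \(\Delta\) is of type \(D_8\), and the graph of type \(\tilde E_7\) if \(\Delta\) is of type \(E_7+A_1\).
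\end{proof}

\begin{proposition}\label{prop:complete}
If a set \(\Gamma\) of \((-2)\)-curves on \(X\) forms one of the graphs of Definition~\ref{def:extra-special}, then every \((-2)\)-curve on \(X\) belongs to \(\Gamma\).
\end{proposition}

\begin{proof}
The connected components \(\Gamma_j\) of \(\Gamma\setminus\{B\}\) are extended Dynkin diagrams, and their null divisors \(Z_j\) satisfy \(Z_j.B=1\). The eight curves of \(\Gamma\setminus\{B\}\) disjoint from \(B\) span a negative definite lattice of rank \(8\), orthogonal to the hyperbolic plane \(\langle B,Z_1\rangle\). Hence \(\Gamma\) spans \(\Num(X)\otimes\QQ\). The \(Z_j\) have the same intersection numbers with all curves of \(\Gamma\), so they have the same class \(Z\), which is nef and isotropic.

Let \(R\) be a \((-2)\)-curve, and write it as a rational combination of \(\Gamma\). The coefficient of \(B\) is \(R.Z\geq0\). For each \(j\), subtract the rational multiple of \(Z_j\) that makes all coefficients on \(\Gamma_j\) non-negative and at least one of them zero. This gives
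\[
R=P+cZ,\qquad c\in\QQ,
\]
where \(P\) is an effective \(\QQ\)-divisor supported on \(\Gamma\) that omits a vertex of each \(\Gamma_j\).

Deleting one vertex of each \(\Gamma_j\) from \(\Gamma\) leaves a graph whose components are Dynkin diagrams or the extended Dynkin diagram \(\tilde E_8\). Explicitly, letting the deleted vertex of the largest \(\Gamma_j\) run first through the lower row and then through the upper row, from left to right, one finds:
\begin{itemize}
\item for type \(\tilde E_8\): \(D_9\), \(A_1+A_8\), \(A_2+A_1+A_6\), \(A_4+A_5\), \(D_5+A_4\), \(E_6+A_3\), \(E_7+A_2\), \(E_8+A_1\), \(A_9\);
\item for type \(\tilde D_8\): \(A_1+D_8\), \(A_2+A_1+D_6\), \(A_4+D_5\), \(D_5+D_4\), \(E_6+A_3\), \(E_7+2A_1\), \(\tilde E_8\), \(D_9\), \(\tilde E_8\);
\item for type \(\tilde E_7\), with the right end of the double edge deleted: \(\tilde E_8\), \(A_1+D_8\), \(A_2+A_7\), \(A_3+A_1+A_5\), \(A_5+A_4\), \(D_6+A_3\), \(E_7+A_2\), \(A_9\). Deleting the left end instead gives a subdiagram of one of these, plus an isolated vertex.
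\end{itemize}
Therefore \(P^2\leq0\), and
\[
0=(cZ)^2=(R-P)^2\leq-2-2R.P.
\]
So \(R.P<0\), and \(R\) is a component of \(P\).
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rmk:one}
The same method proves Theorem~\ref{thm:one}. Let \(F_1\) be a half-fiber that does not extend to a \(2\)-sequence. As \(\Num(X)\) is even and unimodular, there are isotropic classes \(E\) with \(E.F_1=1\). They are all effective, and none is nef by Lemma~\ref{lem:half-fiber}. Take one of least degree with respect to an ample divisor, and let \(B\) be a \((-2)\)-curve in it with \(E.B<0\). Then \(B.F_1=1\), for otherwise \(B.F_1=0\) and the reflected class \(E+(E.B)B\) would contradict minimality.

The class \(F_2=F_1+B\) is isotropic, \(F_1.F_2=1\), and \(F_1+F_2\) is nef. Define \(L\) and \(\Delta\) as in Section~\ref{sec:sequences}, and repeat the proof of Proposition~\ref{prop:curves}. Now \(D.B=0\), so \(R\neq B\), and the bounds on \(a\) and \(b\) become
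\[
b=R.F_1\geq0,\qquad a-b=R.B\geq0,\qquad a+b=R.(F_1+F_2)\leq2.
\]
The case \(a=0\), \(b=1\) disappears, and the only new case \(a=2\), \(b=0\) is excluded by~\eqref{eq:R}. Hence \(F_1-r\) is a \((-2)\)-curve for every dominant root \(r\), so any two dominant roots with positive product are equal. Every root of \(L\) is the difference of two roots with product \(1\), and thus lies in \(\ZZ\Delta\) by Lemma~\ref{lem:dominant}. So \(\Delta\) is of type \(E_8\). If \(\theta\) is its highest root, then \(\Delta\), \(F_1-\theta\) and \(B\) form the graph of type~\(\tilde E_8\), and Proposition~\ref{prop:complete} applies.
\end{remark}

\end{document}
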